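# The sharp De Giorgi–Nash theorem for subdiffusion of variable order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded weak solutions of $\partial_t^{\alpha(x)}u-\operatorname{div}(A(t,x)\nabla u)=f$, where $A$ is measurable and uniformly elliptic. In dimension $d\ge2$ we determine exactly which moduli of continuity of the order $\alpha$ guarantee that solutions are Hölder continuous. The log-Hölder modulus $1/\log(1/r)$ does. Every modulus not dominated by it fails, even for continuous $A$ arbitrarily close to the identity. For $d\ge3$ and every $\theta<1$, we construct an order with modulus $(\log(1/r))^{-\theta}$ for which a bounded weak solution is discontinuous.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be bounded and open. Subdiffusion in a heterogeneous medium is modelled by

$$\partial_t^{\alpha(x)}u-\operatorname{div}(A(t,x)\nabla u)=f\ \text{ in }(0,T)\times\Omega,\qquad u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0, \tag{P}$$

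where

$$\partial_t^{\alpha(x)}u=\partial_t\int_0^tk(t-s,x)\,(u(s,x)-u_0(x))\,ds,\qquad k(s,x)=\frac{s^{-\alpha(x)}}{\Gamma(1-\alpha(x))}. \tag{1.1}$$

Throughout, $\alpha$ and $A$ are real and measurable, and

$$0<\alpha_0\le\alpha(x)\le\alpha_1<1,\qquad A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad|A\xi|\le\Lambda|\xi|.$$

For bounded data, (P) has a unique bounded weak solution (Proposition 2.3). We ask whether this solution is Hölder continuous, as the De Giorgi–Nash theorem asserts for parabolic equations.

### Known results

For constant order, Hölder continuity and a weak Harnack inequality are due to Zacher [16, 17]. Allen, Caffarelli and Vasseur [2] treated nonlocal diffusion. Kubica, Ryszewska and Zacher extended Zacher's theory to distributed orders [10] and to a large class of kernels $k(s)$ independent of $x$ [11].

For variable order, Kian, Soccorsi and Yamamoto [9] constructed solutions by the Laplace transform when $A=A(x)$. Kian [8] proved that these coincide with distributional weak solutions when $\alpha_1<2\alpha_0$. Van Bockstal [14] proved existence and uniqueness with time-dependent coefficients. Maximum principles and $H^2$ bounds for $A=\mathrm{Id}$ appear in [12]. The well-posedness theory needs no continuity of $\alpha$. To our knowledge, neither a De Giorgi–Nash theorem nor a counterexample was known for (P).

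### New results

Put $\omega_\theta(r)=(\log(e+1/r))^{-\theta}$. A *modulus* is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(0+)=0$ and $\omega(r)/r$ is nonincreasing. Weak solutions are defined in Section 2. The norm $\|u\|_\infty$ includes the initial datum or past history of $u$.

**Theorem A.** *Let $d\ge1$ and $|\alpha(x)-\alpha(y)|\le L\,\omega_1(|x-y|)$. There is $\gamma=\gamma(d,\Lambda,\alpha_0,\alpha_1,L)>0$ such that every bounded weak solution of the equation in (P), with $f\in L^\infty$ and arbitrary boundary values, satisfies*

$$\|u\|_{C^\gamma((T',T)\times\Omega')}\le C(\|u\|_\infty+\|f\|_\infty)\qquad(0<T'<T,\ \Omega'\Subset\Omega).$$

*The constant $C$ depends only on the same parameters, $T'$ and $\operatorname{dist}(\Omega',\partial\Omega)$.*

**Theorem B.** *Let $d\ge2$, $\bar\alpha\in(0,1)$ and $\varepsilon>0$. Let $\omega$ be a modulus with $\limsup_{r\to0}\omega(r)\log(1/r)=\infty$. On a ball $\Omega$ there exist*

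- *an order with $|\alpha-\bar\alpha|\le\varepsilon$ and $|\alpha(x)-\alpha(y)|\le\omega(|x-y|)$,*
- *a continuous symmetric $A$ with $|A-\mathrm{Id}|\le\varepsilon$,*
- *a bounded $f$,*

*such that the solution of (P) with $u_0=0$ is not Hölder continuous, with any exponent, in any neighbourhood of a certain interior point.*

**Corollary.** *Let $d\ge2$. The De Giorgi–Nash theorem holds for all orders with modulus $\omega$ if and only if $\omega(r)\log(1/r)$ is bounded as $r\to0$.*

Just beyond this threshold, continuity itself is lost.

**Theorem C.** *Let $d\ge3$, $\bar\alpha,\theta\in(0,1)$ and $\varepsilon>0$. On a ball $\Omega$ there exist*

- *an order with $|\alpha-\bar\alpha|\le\varepsilon$ and $|\alpha(x)-\alpha(y)|\le C\omega_\theta(|x-y|)$,*
- *a symmetric, uniformly elliptic $A$,*
- *a bounded continuous $f$,*

*such that the solution of (P) with $u_0=0$ has essential oscillation at least $1/2$ in every neighbourhood of a certain interior point.*

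Both counterexamples require $A$ to depend on time, so the Laplace transform cannot detect them:

**Proposition D.** *If $A=A(x)$ is symmetric, $u_0=0$ and $f\in L^\infty$, then the solution of (P) is locally Hölder continuous for every measurable order.*

The mechanism is as follows. A region of size $r$ and order $\alpha$ responds to its surroundings in time $r^{2/\alpha}$. The log-Hölder condition says that these times are comparable throughout a ball of radius $r$. When it fails, a small region of higher order, which we call a *trap*, keeps its old value while a change in $A$ shifts the solution around it. The counterexamples use this to pass oscillation from one scale to a much smaller one.

The logarithmic condition is familiar from variable exponent problems [1, 18] and from jump operators of variable order in space [4]. A discontinuous harmonic function for such a jump operator is constructed in [3]. The proof of Theorem A adapts known tools: the convexity identity used in [16], the memory term as a source of positivity [2, 5], and Moser's logarithm. The main new work is in the constructions of Sections 4 and 5.

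We do not decide sharpness for $d=1$, or whether discontinuity can occur for $d=2$. The corollary classifies moduli, not individual orders. The ellipticity constant in Theorem C depends on $\theta$.

## 2. Weak solutions

In Sections 2 and 3 we allow any positive measurable kernel $k(s,x)$ that is $C^1$ in $s>0$ and satisfies, with $m=-\partial_sk$,

$$\alpha_0k\le s\,m\le\alpha_1k,\qquad K^{-1}\le k(1,x)\le K. \tag{K}$$

We often omit the variable $x$. Condition (K) implies

$$\lambda^{-\alpha_1}\le\frac{k(\lambda s)}{k(s)}\le\lambda^{-\alpha_0}\quad(\lambda\ge1),\qquad m\le\bar m(s):=K\max(s^{-1-\alpha_0},s^{-1-\alpha_1}). \tag{2.1}$$

Define

$$\mathcal Du(t)=\int_0^\infty(u(t)-u(t-s))\,m(s)\,ds,\qquad\mathcal Lu=\mathcal Du-\operatorname{div}(A\nabla u).$$

The integral converges if $u$ is bounded and Lipschitz in $t$. It then equals $\int_0^\infty\partial_tu(t-s)k(s)\,ds$ whenever the latter converges absolutely. For merely bounded $u$, we define $\mathcal Du$ as a distribution through the adjoint

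$$\mathcal D^*\varphi(t)=\int_0^\infty(\varphi(t)-\varphi(t+s))\,m(s)\,ds.$$

For the kernel (1.1) we have $\mathcal De^{\lambda t}=\lambda^{\alpha(x)}e^{\lambda t}$ for $\lambda>0$. Moreover $\mathcal Du=\partial_t^{\alpha(x)}u$ for $t>0$ if $u$ is extended by $u_0$ to $t<0$.

Let $I=(a,b)$ be bounded and let $D$ be a bounded open set. Let $\mathcal S(I\times D)$ consist of all $u\in L^\infty((-\infty,b)\times D)$ with $\nabla u\in L^2(I\times D)$. A *bounded weak solution* is a function $u\in\mathcal S(I\times D)$ with $\mathcal Lu=f$ in distributions on $I\times D$. Inequalities are understood in the same way. A solution of (P) must also lie in $L^2(0,T;H_0^1(\Omega))$ and equal $u_0$ for $t<0$. For bounded functions this is the distributional formulation of [8, 16].

**Lemma 2.1.** *Let $u\in\mathcal S(I\times D)$ satisfy $\mathcal Du\le\operatorname{div}J+g$, where $J,g\in L^2(I\times D)$. Let $F$ be convex and nondecreasing, with $F'$ Lipschitz and piecewise $C^1$. Put $B(p,q)=F(p)-F(q)-F'(q)(p-q)\ge0$. Assume one of the following:*

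1. *$0\le\eta\in C_c^\infty(D)$;*
2. *$\eta=1$, $F(p)=p_+^2/2$ and $u_+\in L^2(I;H_0^1(D))$.*

*Then*

$$\begin{aligned}&\iint_{I\times D}\Big\{\eta\,k(b-t)F(u)+\eta\int_0^\infty B(u(t-s),u(t))\,m(s)\,ds+J\cdot\nabla(\eta F'(u))\Big\}\\&\qquad\le\iint_{I\times D}\eta F'(u)\,g+\int_{-\infty}^a\int_D\eta\,\big(k(a-t)-k(b-t)\big)F(u).\end{aligned}$$

*Proof.* Mollify in time with a nonnegative kernel supported in $(0,h)$. Then $\mathcal Du_h$ is a bounded function, and $\mathcal Du_h\le\operatorname{div}J_h+g_h$ for $t>a+h$.

Let $0\le\psi\in C_c^\infty(I)$ and test with $\psi\eta F'(u_h)$. In case 2 this is admissible because $0\le(u_h)_+\le(u_+)_h\in H_0^1(D)$. Use the pointwise identity

$$F'(u_h)\,\mathcal Du_h=\mathcal D\big(F(u_h)\big)+\int_0^\infty B(u_h(t-s),u_h(t))\,m(s)\,ds,$$

and move $\mathcal D$ onto $\psi$. Let $h\to0$. Fatou's lemma handles the term with $B$. In the flux term, $J_h$ converges strongly and $\nabla F'(u_h)$ weakly in $L^2$.

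Finally let $\psi\uparrow1_I$, with total variation at most $2$. Uniformly in $x$,

$$\|\mathcal D^*(\psi-1_I)\|_{L^1(\mathbb R)}\le\int_0^\infty\min\big(4s,\,2\|\psi-1_I\|_{L^1}\big)\,\bar m(s)\,ds\to0.$$

The function $\mathcal D^*1_I$ equals $k(b-t)$ on $I$ and $k(b-t)-k(a-t)$ for $t<a$. This gives the claim. ∎

Case 2, with $J=A\nabla w$, gives a comparison principle.

**Corollary 2.2.** *Let $w\in\mathcal S(I\times D)$ satisfy $\mathcal Lw\le g\in L^2$, with $g\le0$ a.e. on $\{w>0\}$. If $w\le0$ for $t<a$ and $w_+\in L^2(I;H_0^1(D))$, then $w\le0$.*

**Proposition 2.3.** *For bounded $u_0$ and $f$, problem (P) has a unique solution. It satisfies $|u|\le M:=\|u_0\|_\infty+\|f\|_\infty/\inf_xk(T,x)$.*

*Proof.* Uniqueness follows from Corollary 2.2. For existence, let $\mathcal D_h$ be defined like $\mathcal D$, with integration over $s>h$ only, where $0<h<T$. The corresponding equation is

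$$k(h)u(t)-\operatorname{div}(A(t)\nabla u(t))=f(t)+\int_h^\infty u(t-s)\,m(s)\,ds.$$

Starting from $u=u_0$ for $t<0$, solve it on successive time intervals of length $h$ by the Lax–Milgram lemma in $L^2_tH_0^1$.

If $|u|\le M$ at earlier times, the right side is bounded in absolute value by

$$\|f\|_\infty+M(k(h)-k(T))+\|u_0\|_\infty k(T)\le Mk(h).$$

The elliptic maximum principle therefore gives $|u|\le M$ at every step. Also

$$\int_0^Tu\,\mathcal D_hu\,dt\ge\tfrac12\int_0^T\mathcal D_h(u^2)\,dt\ge-\tfrac12M^2\int_0^\infty\min(s,T)\,\bar m(s)\,ds.$$

Testing with $u$ thus bounds $\nabla u$ in $L^2$, uniformly in $h$. Since $\mathcal D_h^*\varphi\to\mathcal D^*\varphi$ in $L^1$ for test functions $\varphi$, a weak limit solves (P). ∎

## 3. Proof of Theorem A

The first two lemmas use only (K). Their constants depend only on $d,\Lambda,\alpha_0,\alpha_1,K$. Put $Q=(-2,0)\times B_2$ and $Q'=(-1,0)\times B_1$.

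**Lemma 3.1.** *There is $\mu_0>0$ with the following property. Suppose $w\in\mathcal S(Q)$, $w\le1$ on $(-\infty,0)\times B_2$, $\mathcal Lw\le1$ in $Q$, and $|\{w>0\}\cap Q|\le\mu_0$. Then $w\le1/2$ in $Q'$.*

*Proof.* Fix a Lipschitz function $0\le\zeta\le1$ that vanishes on $Q'$ and equals $1$ when $t\le-3/2$ or $|x|\ge3/2$. For $0\le\ell\le1/2$, let $Z=(w-\zeta-\ell)_+$ on $Q$, extended by zero to $\mathbb R^{1+d}$. Put $S_\ell=\{Z>0\}$.

Apply case 2 of Lemma 2.1 to $w-\zeta-\ell$, with $J=A\nabla w$ and $g=1-\mathcal D\zeta$. Here $g$ is bounded, $Z\le1$, and $B(p,q)\ge\frac12(p_+-q_+)^2$. We obtain

$$\iint|\nabla Z|^2+\int_{B_2}\int_{\mathbb R}\int_0^\infty(Z(t)-Z(t-s))^2\,m(s)\,ds\,dt\,dx\le C|S_\ell|.$$

The part $t>0$ of the triple integral equals $\iint k(-t)Z^2$, which is controlled by the first term in the lemma.

For $s\le1$ we have $m\ge cs^{-1-\alpha_0}$. Hence $\|Z\|^2_{H^{\alpha_0/2}(\mathbb R^{1+d})}\le C|S_\ell|$. The Sobolev inequality gives $p>2$ such that

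$$|S_{\ell'}|\le C(\ell'-\ell)^{-p}|S_\ell|^{p/2}\qquad(\ell<\ell').$$

Iterating along $\ell_i=\frac12(1-2^{-i})$ gives $|S_{1/2}|=0$ if $|S_0|\le\mu_0$ is small enough. ∎

**Lemma 3.2.** *There is $\delta\in(0,1/6)$ with the following property. Suppose $v\in\mathcal S((-2,0)\times B_3)$ is nonnegative for all $t<0$, satisfies $\mathcal Lv\ge-\delta$ in $(-2,0)\times B_3$, and is at least $1$ on half of $(-3,-2)\times B_2$. Then $v\ge\delta$ in $Q'$.*

*Proof.* Let $h(y)=y-1-\log y$ for $0<y\le1$, and $h(y)=0$ for $y\ge1$. Put $F(p)=h(2\delta-2p)$ for $p\le0$, extended affinely and $C^1$ to $p>0$. On $(-\infty,0]$ we have

$$0\le F\le h(2\delta),\qquad0\le F'\le1/\delta,\qquad F''\ge(F')^2.$$

We claim that

$$B(p,q)\ge\tfrac12F(q)^2\qquad(p\le-1,\ q\le0). \tag{3.1}$$

We may assume $y:=2\delta-2q<1$. Since $F(p)=F(-1/2)=0$, convexity gives $F(q)\le F'(q)(q+1/2)$. Therefore

$$B(p,q)\ge\tfrac12F'(q)=y^{-1}-1\ge\tfrac12\log^2y\ge\tfrac12F(q)^2.$$

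Let $W=F(-v)$ and $\mu(x)=|\{t\in(-3,-2):v(t,x)\ge1\}|$. Apply Lemma 2.1 to $-v$, with $\eta=\xi^2$, where $\xi\in C_c^\infty(B_3)$ equals $1$ on $B_2$. Because $F''\ge(F')^2$, the flux term is at least $\xi^2|\nabla W|^2/(2\Lambda)-C$. Using (3.1) and $m(s)\ge c$ for $s\le3$, we get

$$\iint_Q\big(|\nabla W|^2+\mu W^2\big)\le C(1+h(2\delta)).$$

Since $0\le\mu\le1$ and $\int_{B_2}\mu\ge|B_2|/2$, the Poincaré inequality gives the same bound for $\iint_QW^2$. Thus

$$|\{v<2\delta\}\cap Q|\le C\,\frac{1+h(2\delta)}{h(6\delta)^2}.$$

The right side tends to $0$ with $\delta$. For small $\delta$, apply Lemma 3.1 to $1-v/(2\delta)$. ∎

**Scaling.** Define $\tau(x,r)$ by $r^2k(\tau(x,r),x)=1$. By (2.1), $|\log\tau(x,r)|\le C\log(e+1/r)$ for $r\le1$. For a log-Hölder order, $\tau(x,r)^{\alpha(x)-\alpha(y)}$ is therefore bounded above and below when $|x-y|\le3r$. After increasing $K$,

$$K^{-1}\le r^2k(\tau(x,r),y)\le K\qquad(|x-y|\le3r,\ r\le1). \tag{3.2}$$

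This is the only use of the log-Hölder condition. With $\tau=\tau(x_0,r)$, the function $u(t_0+\tau t,x_0+rx)$ solves an equation with source $r^2f$ and kernel $r^2k(\tau s,x_0+rx)$. By (3.2), this kernel satisfies (K) on $B_3$.

**Decay of oscillation.** Put $\lambda=1-\delta/2$ and $M=2\|u\|_\infty+4\|f\|_\infty/\delta$. We may assume $M>0$. Choose $\vartheta\in(0,1/4]$ with

$$4K\sum_{l\ge1}(\vartheta^{2\alpha_0}/\lambda)^l\le\delta/2.$$

Let $r_j=\vartheta^jr_0$, $\tau_j=\tau(x_0,r_j)$ and $Q_j=(t_0-\tau_j,t_0)\times B_{r_j}(x_0)$. Here $r_0\le1$ is chosen so that $Q_0\subset(0,T)\times\Omega$. By (2.1),

$$\vartheta^{-2}\le\tau_j/\tau_{j+1}\le\vartheta^{-2/\alpha_0}. \tag{3.3}$$

We construct nested intervals $[a_j,b_j]$ of length $M\lambda^j$ that contain the essential range of $u$ on $Q_j$. Start with $[-M/2,M/2]$, which contains all values of $u$.

Given the intervals up to index $j$, rescale $Q_{j+1}$ to $Q'$. One of the functions

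$$2(u-a_j)/(M\lambda^j),\qquad2(b_j-u)/(M\lambda^j)$$

is at least $1$ on half of $(-3,-2)\times B_2$. Call it $v$. The choice of $M$ gives $|\mathcal Lv|\le\delta/2$. The induction hypothesis and (3.3) give

$$v_-\le\sum_{l\ge1}2\lambda^{-l}\,1_{\{t\le-\vartheta^{-2l}\}}\quad\text{on }(-\infty,0)\times B_3.$$

Hence, on $(-2,0)\times B_3$ and with the rescaled kernel,

$$\mathcal Lv_+=\mathcal Lv-\int_0^\infty v_-(t-s)\,m(s)\,ds\ge-\frac\delta2-\sum_{l\ge1}2\lambda^{-l}k(\vartheta^{-2l}/2)\ge-\delta.$$

Lemma 3.2 gives $v\ge\delta$ on $Q'$, which yields the next interval.

Thus the essential oscillation of $u$ on $Q_j$ is at most $M\lambda^j$. Both $r_j$ and $\tau_j$ decrease at most geometrically, and the vertex $(t_0,x_0)$ is arbitrary. Theorem A follows. ∎

**Remark.** Only (K) and (3.2) were used. So Theorem A also holds for

$$k(s,x)=\int w(x,\nu)\,s^{-\alpha(x,\nu)}\,d\pi(\nu),$$

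where $\pi$ is a probability measure, $w$ is measurable and lies between positive constants, and the orders $\alpha(\cdot,\nu)\in[\alpha_0,\alpha_1]$ are uniformly log-Hölder. This includes the multiterm kernels with measurable weights in [8].

## 4. Proof of Theorem B

From now on $k$ is the kernel (1.1). In both counterexamples we translate the time interval to $(-2,1)$, and the singular point is $(0,0)$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. We will use that every modulus satisfies

$$\omega(s)\min(1,r/s)\le\omega(r). \tag{4.1}$$

We build a series $u$ with $\mathcal Du=\Delta u+\operatorname{div}F$ and $|F|\ll|\nabla u|$, and then absorb $F$ into the coefficients. Recovering coefficients from a function and a flux is a classical device; see for example [13]. In this section $N_0$ is a large integer, and $c,C>0$ do not depend on $N_0$ or $j$.

### Step 1. The order

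For $N\ge N_0$ choose integers $p_N$ such that

$$p_{N_0}\ge N_0,\qquad p_{N+1}\ge2Np_N,\qquad\omega(e^{-N^2p_N})\ge N/p_N.$$

To do so, take a sufficiently small $r$ with $\omega(r)\log(1/r)\ge2N^3$, and set $p_N=\lfloor N^{-2}\log(1/r)\rfloor$.

List the integer pairs $(N,i)$ with $N\ge N_0$ and $p_N\le i<Np_N$ in lexicographic order as $(N_j,i_j)$, $j\ge1$. Put

$$s_j=e^{-N_ji_j},\qquad\rho_j=e^{-N_j}s_j,\qquad\lambda_j=s_j^{-2/\bar\alpha},\qquad\epsilon_j=\frac{N_j-\log N_j}{N_ji_j}.$$

Then $s_{j+1}\le\rho_j$, the sequence $\epsilon_j$ decreases, and $N_0\epsilon_j\le\min(1,\omega(\rho_j))$. Define

$$\alpha(x)=\bar\alpha\Big(1+\sum_j\epsilon_j\,\chi(x/\rho_j-3e_1)\Big).$$

The summands are supported in the disjoint traps $\mathcal T_j=B_{\rho_j}(3\rho_je_1)$. At most two of them contribute to $\alpha(x)-\alpha(y)$. So (4.1) gives $|\alpha(x)-\alpha(y)|\le CN_0^{-1}\omega(|x-y|)$. Also $|\alpha-\bar\alpha|\le1/N_0$.

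### Step 2. A trap amplifies the gradient

Fix $j$ and write $s,\rho,N$ for $s_j,\rho_j,N_j$. On $B_s$, the potential $q=\lambda_j^{\alpha(x)}$ has these properties:

- $q=s^{-2}$ outside $\mathcal T_j\cup B_{4\rho_{j+1}}\subset B_{4\rho}$;
- $q\le(N\rho)^{-2}$, with equality on $B_{\rho/2}(3\rho e_1)$.

Let $v$ solve $\Delta v=qv$ in $B_s$, with $v=1$ on $\partial B_s$. Then $v\in C^1$ and $0\le v\le1$. With $G$ the Green function of $-\Delta$ in $B_s$,

$$v(x)=1-\int_{B_s}G(x,y)\,q(y)v(y)\,dy.$$

We have $\int_{B_s}G\,dy\le s^2/4$ and $\int_{B_{4\rho}}G\,dy\le CN\rho^2$. The factor $N$ is needed only for $d=2$. Hence $v\ge3/4-C/N\ge1/2$.

For $|x|\le s/2$, the explicit formula for $G$ gives

$$\nabla_xG(x,y)=c_d\,\frac{y-x}{|y-x|^d}+O(s^{1-d}),\qquad c_d>0.$$

In particular $\partial_{x_1}G\ge c\rho^{1-d}$ for $x\in B_\rho$ and $y\in\mathcal T_j$. Split the integral into $\mathcal T_j$, $B_{4\rho_{j+1}}$ and the rest. Since $\rho_{j+1}\le e^{-N_0}\rho$ and $s=e^N\rho$, we get

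$$-\partial_1v\ge\frac{c}{N^2\rho}-\frac{C\rho_{j+1}}{N^2\rho^2}-\frac Cs\ge\frac1{N^3\rho}\quad\text{in }B_\rho. \tag{4.2}$$

### Step 3. Localization

Fix $\chi_1\in C_c^\infty(\{1/2<|x|<1\})$ with integral $1$. Put

$$W_j=\chi(x/s)\,v-b_j\,\chi_1(x/s),\qquad b_j=s^{2-d}\int q\,\chi(x/s)\,v\,dx.$$

Then $0\le b_j\le C$ and $\int qW_j=0$. So $h_j=(q-\Delta)W_j$ has integral zero. It is smooth and compactly supported in the annulus $\mathcal A_j=\{s/3<|x|<s\}$. Interior estimates for $\Delta v=s^{-2}v$ give

$$|h_j|\le Cs^{-2},\qquad|\nabla W_j|\le C/s\ \text{ on }\mathcal A_j.$$

Also $|W_j|\le C$, and $\int|\nabla W_j|^2\le\int h_jW_j\le C$.

We now use Bogovskiĭ's theorem [6, Section III.3]. On a bounded connected Lipschitz domain, every $h\in C_c^\infty$ with integral zero is the divergence of a field $F\in C_c^\infty$ with $\|F\|_{W^{1,p}}\le C\|h\|_{L^p}$, for any given $1<p<\infty$. The annulus is connected because $d\ge2$. Taking $p>d$ and scaling, we obtain

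$$(\lambda_j^{\alpha(x)}-\Delta)W_j=\operatorname{div}F_j,\qquad F_j\in C_c^\infty(\mathcal A_j),\qquad|F_j|\le C/s_j.$$

### Step 4. The solution and the coefficients

Put

$$g_1=1,\qquad g_{j+1}=g_je^{N_j}N_j^{-4}\ge g_j,\qquad a_j=g_js_j/N_j.$$

Then $a_{j+1}\le a_jN_j^{-4}$. By (4.2),

$$-\partial_1(a_jW_j)\ge g_{j+1}\quad\text{in }B_{\rho_j}. \tag{4.3}$$

For $t\le0$ and $x\in\Omega=B_1$, define

$$u=-x_1\chi(x)+\sum_ja_je^{\lambda_jt}W_j,\qquad F=\sum_ja_je^{\lambda_jt}F_j.$$

The first series converges uniformly and in $L^\infty_tH_0^1$. The second converges in $L^\infty_tL^2$. Hence

$$\mathcal Du-\operatorname{div}(\nabla u+F)=\Delta(x_1\chi).$$

Consider $-\partial_1u$ on $\mathcal A_j$. The terms with index larger than $j$ vanish there. By (4.3), all earlier terms contribute positively. The term $j-1$, or $-x_1\chi$ if $j=1$, contributes at least $g_je^{\lambda_jt}$. The contribution of the term $j$, and also $|F|$, is at most $Cg_je^{\lambda_jt}/N_j$ in absolute value. Therefore

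$$-\partial_1u\ge\tfrac12g_je^{\lambda_jt}>0,\qquad|F|\le CN_j^{-1}|\nabla u|\quad\text{on }\mathcal A_j.$$

On the disjoint annuli $\mathcal A_j$, set

$$A=\mathrm{Id}+\frac{F\otimes\nabla u+\nabla u\otimes F-(F\cdot\nabla u)\,\mathrm{Id}}{|\nabla u|^2}.$$

Elsewhere set $A=\mathrm{Id}$. Then $A$ is symmetric, $A\nabla u=\nabla u+F$, and $|A-\mathrm{Id}|\le C/N_j$ on $\mathcal A_j$. The matrix $A$ is smooth for $x\ne0$. It is continuous at $x=0$ because $N_j\to\infty$.

### Step 5. Failure of Hölder continuity

Let $j$ be the last of the $(N-1)p_N$ indices with $N_j=N$. Then

$$\rho_j=e^{-N^2p_N},\qquad g_{j+1}\ge(e^NN^{-4})^{(N-1)p_N}.$$

The terms with index larger than $j$ vanish at $\pm\rho_je_1$. Integrating the remaining terms along the segment between these points and using (4.3) gives

$$u(0,-\rho_je_1)-u(0,\rho_je_1)\ge2\rho_jg_{j+1}\ge\rho_j^{(1+4\log N)/N}.$$

The exponent tends to zero. Thus $u$, which is continuous up to $t=0$, is not Hölder continuous near $(0,0)$.

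Finally, take a Lipschitz function $\eta(t)$ equal to $0$ for $t\le-2$ and to $1$ for $t\ge-1$. The function

$$f:=\mathcal L(\eta u)=\eta\,\Delta(x_1\chi)+\int_0^\infty(\eta(t)-\eta(t-s))\,u(t-s)\,m(s)\,ds$$

is bounded on $(-2,0)\times B_1$. For $t>0$ set $f=0$ and $A(t,x)=A(0,x)$. By uniqueness, the solution of (P) on $(-2,1)$ with zero initial datum equals $\eta u$ for $t<0$. Taking $N_0$ large proves Theorem B. ∎

## 5. Proof of Theorem C

The following picture motivates the construction but is not used in the proof. Think of $u(t,x)$ as an average over a diffusing particle whose clock runs backwards from $t$. At each scale we place a large trap near the origin. A particle whose clock is already far from $0$ sees $A=\mathrm{Id}$, hits the trap, and is delayed further. A particle whose clock is still near $0$ is carried past the trap by moving coefficients, which act like an oblique reflection (compare [15]). The two kinds of particle mix with summable probabilities, so they reach the boundary at different times.

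### 5.1. A homogeneous barrier

**Lemma 5.1.** *Let $\beta\ge3$. There are a function $V$ and a vector field $X$, smooth on $\mathbb R^d\setminus\{0\}$ and homogeneous of degrees $\beta$ and $\beta-1$, and a constant $c_0>0$, such that:*

1. *$V\ge(2|z|)^\beta$, $X\cdot\nabla V=0$, and $X=0$ in a conical neighbourhood of the $z_1$-axis;*
2. *$\partial_1V\ge c_0|z|^{\beta-1}$ when $z_1\ge-c_0|z|$;*
3. *$\Delta V+\operatorname{div}X\le-c_0|z|^{\beta-2}$ when $z_1\le0$.*

*Proof.* Let $w=z_1/|z|$ and $V=|z|^\beta\Theta(w)$. Then

$$\partial_1V=|z|^{\beta-1}\big(\beta w\Theta+(1-w^2)\Theta'\big),$$

$$\Delta V=|z|^{\beta-2}\big(\beta(\beta+d-2)\Theta+(1-w^2)\Theta''-(d-1)w\Theta'\big).$$

Choose a smooth $\Theta\ge2^\beta$ on $[-1,1]$ with $\Theta'>0$ on $[0,1]$ and

$$(d-1)\Theta'(-1)<-\beta(\beta+d-2)\Theta(-1).$$

Then property 2 holds for small $c_0$. Also, there is $w_0\in(-1,0)$ such that $\Delta V<0$ for $w\le w_0$.

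Let $\varrho$ be the distance to the $z_1$-axis, let $e_\varrho=\nabla\varrho$, and let $E=V^{(\beta+d-2)/\beta}$. Off the axis, the field

$$X_0=\varrho^{2-d}(\partial_\varrho E\;e_1-\partial_1E\;e_\varrho)$$

is divergence free, orthogonal to $\nabla V$, and homogeneous of degree $\beta-1$. Euler's identity gives

$$X_0\cdot\nabla w=(\beta+d-2)\,\varrho^{3-d}|z|^{-3}E>0.$$

Choose $\xi\in C_c^\infty(-1,1)$ with $\xi'\ge0$ on $[-1,0]$ and $\xi'>0$ on $[w_0,0]$. Set $X=-C_1\xi(w)X_0$. Then $\operatorname{div}X=-C_1\xi'(w)\,X_0\cdot\nabla w$. For large $C_1$, property 3 holds after decreasing $c_0$. ∎

### 5.2. The construction

Define $\nu>0$ by $1+2\nu=1/\theta$, and apply the lemma with $\beta=3+12/\nu$. Set

$$n_j=j^\nu,\qquad M_j=j^2,\qquad L_j=\sum_{i\le j}n_i^2\asymp j^{1/\theta},\qquad\tau_j=e^{-L_j},$$

$$r_j=n_j\tau_j^{\bar\alpha/2},\qquad\rho_j=3M_j^2r_j,\qquad R_j=M_j^3r_j.$$

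We use stages $j\ge j_0$, with $j_0$ large. Constants do not depend on $j$ or $j_0$. When $j$ is fixed we write $n,M,r$ for $n_j,M_j,r_j$.

Note that $M$ is a fixed power of $n$, whereas $\tau_{j-1}=e^{n^2}\tau_j$. Consequently

$$R_{j+1}\le e^{-cn^2}r,\qquad\tau_j(4M^2)^n\le\tau_{j-1}/M. \tag{5.1}$$

At stage $j$ we use the following coordinates, for $t\le0$:

$$y=e_1+\frac xr,\qquad\sigma(t)=\Big(1+\frac{|t|}{\tau_j}\Big)^{1/n},\qquad z=\frac y\sigma-e_1.$$

Let $t_j\in(-\tau_{j-1},-\tau_j)$ be the time at which $\sigma=M^2$. Each stage modifies the background values $\alpha=\bar\alpha$ and $A=\mathrm{Id}$ as follows.

**The order.** The trap is $\mathcal T=\{|y+Me_1|<M\}$. Choose smooth cutoffs $\psi(y),\phi(y)\in[0,1]$, with gradients at most $Cn$, such that:

- $\psi=1$ on $\mathcal T$, and $\operatorname{supp}\psi\subset\{y_1<1/4,\ |y|<3M\}$;
- $\phi=1$ on $\{y_1\ge1/2,\ |y|\le3M^2/2,\ |y-e_1|\ge1/n\}$;
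- $\operatorname{supp}\phi\subset\{y_1>1/4,\ |y|<2M^2,\ |y-e_1|>1/(2n)\}$.

Let $Y=1+(y_1-1)\phi\in[1/4,2M^2]$, and set

$$\alpha=\frac{\bar\alpha L_j-2\log Y}{L_j-n\log Y}+\bar\alpha\Big(\frac{L_j}{L_{j-2}}-1\Big)\psi.$$

Since $r^2\tau_j^{-\bar\alpha}=n^2$, this definition gives

$$r^2\tau_{j-2}^{-\alpha}=n^2\ \text{ on }\mathcal T,\qquad r^2\tau_j^{-\alpha}=n^2Y^{n\alpha-2}\ \text{ where }\psi=0. \tag{5.2}$$

**The coefficients.** Let $X_n=\phi_nX$. Here $\phi_n(z)\in[0,1]$ is smooth, equals $1$ for $1/n\le|z|\le1/2$, is supported in $\{1/(2n)<|z|<3/4\}$, and satisfies $|\nabla\phi_n|\le C/|z|$. For $t_j<t<0$ only, set

$$A=(\mathrm{Id}+P)(\mathrm{Id}+P)^{\mathsf T},\qquad P=\frac{X_n(z)\,\nabla V(z)^{\mathsf T}}{|\nabla V(z)|^2}.$$

We have $|P|\le C$ and $P^2=0$, so $(\mathrm{Id}+P)^{-1}=\mathrm{Id}-P$. Thus $A$ is symmetric and elliptic, uniformly in $j$. Moreover $A\nabla V=\nabla V+X_n$.

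**Assembling the stages.** There is $c_*>0$ such that both modifications are supported in the annulus

$$c_*r_j/n_j<|x|<\rho_j.$$

For $\alpha$ this is clear. For $A$, note that if $|x|\le c_*r/n$, then $z$ is within $c_*/n$ of the $z_1$-axis. For small $c_*$, either $|z|\le1/(2n)$ or $X(z)=0$.

By (5.1), these annuli are disjoint, and the $j$th lies outside $B_{2R_{j+1}}$. So $\alpha$ and $A$ are well defined on $\Omega=B_{R_{j_0}}$.

On the $j$th annulus, $|\alpha-\bar\alpha|\le Cn_j^2/L_j\le C/j$. There $|\nabla\alpha|$ is at most a fixed power of $n_j$ divided by $r_j$, and hence at most $1/(jr_j^2)$. Also $1/j\le C\omega_\theta(r_j^2)$. By (4.1), $\alpha$ has modulus $C\omega_\theta$. Finally, $|\alpha-\bar\alpha|\le C/j_0$.

**The solution.** Take a smooth $g(t)\in[0,1]$ with $g=1$ for $t\le-\tau_{j_0-2}$ and $g=0$ for $t\ge-\tau_{j_0-1}$. Let $v$ solve (P) on $(-2,1)$, with zero initial datum and the continuous source $f=-\mathcal Dg$.

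Put $u=g+v$. Then $\mathcal Lu=0$. By Corollary 2.2, $0\le u\le1$, and $u=1$ for $t<-\tau_{j_0-2}$. Define

$$\ell_j=\operatorname*{ess\,inf}_{(-\infty,-\tau_{j-2})\times B_{R_j}}u,\qquad\mu_j=\operatorname*{ess\,sup}_{(-\tau_{j-1},0)\times\partial B_{R_j}}u,$$

where the second expression refers to the trace. Thus $\ell_{j_0}=1$ and $\mu_{j_0}=0$. We will prove

$$\ell_{j+1}\ge\ell_j-C/M_j, \tag{5.3}$$

$$u\le\mu_j+C/M_j\quad\text{on }(-\tau_j,0)\times\{R_{j+1}<|x|<2R_{j+1}\}. \tag{5.4}$$

These estimates imply the theorem. Indeed, (5.4) gives $\mu_{j+1}\le\mu_j+C/M_j$. Choose $j_0$ so that $\sum_{j\ge j_0}C/j^2\le1/4$. Then every neighbourhood of $(0,0)$ contains sets of positive measure on which $u\ge3/4$ and $u\le1/4$, respectively. Since $v=u$ near $(0,0)$, Theorem C follows.

### 5.3. Proof of (5.3)

In $(-\tau_{j-2},-\tau_{j-1})\times B_{R_j}$ we have $A=\mathrm{Id}$. The stages $i<j$ lie outside this ball, and the stages $i\ge j$ change $A$ only after time $-\tau_{j-1}$.

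The function

$$\Psi=M\Big(1-\big(M/|y+Me_1|\big)^{d-2}\Big)$$

is harmonic away from its pole and negative exactly on $\mathcal T$. Let $\Phi=\zeta(\Psi)$, where

$$\zeta(s)=1+s\quad(s\ge0),\qquad\zeta(s)=\tfrac12+\tfrac12(1+s)_+^2\quad(s\le0).$$

Then $\Phi\in C^{1,1}$ and $\Phi\ge1/2$. Since $|\nabla_y\Psi|\le C$ on $\{-1<\Psi<0\}$,

$$\Delta_y\Phi=\zeta''(\Psi)|\nabla_y\Psi|^2\le C1_{\mathcal T}\le n^2\Phi\,1_{\mathcal T}.$$

By (5.2), the function $U=6M^{-1}e^{t/\tau_{j-2}}\Phi$ satisfies $\mathcal LU\ge0$. On the lateral boundary $\Phi\ge M/2$, so $U\ge3/e>1$ there.

Corollary 2.2, applied to $\ell_j-u-U$, gives $u\ge\ell_j-U$. On $B_{R_{j+1}}$ we have $|y+Me_1|\le M+2$, and hence $\Phi\le C$. This proves (5.3).

### 5.4. Proof of (5.4)

**Step 1: a bound far from the trap.** Consider

$$(-\tau_{j-1},t_j)\times\{|x|<R_j,\ |y|>3M\}.$$

Here $A=\mathrm{Id}$ and $\psi=0$. By (5.2),

$$R_j^2\tau_{j-1}^{-\alpha}=M^6n^2Y^{n\alpha-2}e^{-\alpha n^2}\le1/M.$$

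Let

$$U_1=\mu_j+\Big(\frac{3M}{|y|}\Big)^{d-2}+\min\Big(\frac{|t|}{\tau_{j-1}},1\Big)+\frac1M\Big(1-\frac{|x|^2}{R_j^2}\Big).$$

Then

$$\mathcal LU_1\ge-\frac{\tau_{j-1}^{-\alpha}}{\Gamma(2-\alpha)}+\frac{2d}{MR_j^2}\ge0.$$

Also $U_1\ge u$ in the past and on both boundary spheres. So $u\le U_1$. With (5.1), this yields

$$u\le\mu_j+8/M\quad\text{when }M^2<\sigma<4M^2\text{ and }M^2/2<|y|<2M^2. \tag{5.5}$$

**Step 2: a moving supersolution.** Put $\epsilon=n^{-(\beta-1)/2}\le M^{-3}$ and

$$U_0=V(z)+\epsilon M^2/\sigma.$$

We claim that

$$(\sigma r)^2\mathcal LU_0\ge n^{-\beta}\quad\text{when }t_j<t<0,\ |z|<1/2,\ |x|>\rho_{j+1}. \tag{5.6}$$

At these points $\psi=0$ and $|Y-y_1|\le1/n$. Hence

$$|Y/\sigma-1-z_1|\le1/n. \tag{5.7}$$

The diffusion term is $(\sigma r)^2\operatorname{div}(A\nabla U_0)=H:=\Delta V+\operatorname{div}X_n$. It satisfies

$$|H|\le C|z|^{\beta-2},\qquad H\le-c_0|z|^{\beta-2}\ \text{ if }z_1\le-1/n. \tag{5.8}$$

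For the memory term, put $G=\beta V+\partial_1V$ and $\tilde\tau=\tau_j-t=\tau_j\sigma^n$. Euler's identity gives

$$\partial_tU_0=\frac{G(z)+\epsilon M^2/\sigma}{n\tilde\tau}.$$

At the earlier time $t-q\tilde\tau$, the coordinates are

$$\sigma_q=\sigma(1+q)^{1/n},\qquad z_q=(z+e_1)(1+q)^{-1/n}-e_1.$$

Substitute $s=q\tilde\tau$ in $\mathcal DU_0=\int_0^\infty\partial_tU_0(t-s)k(s)\,ds$ and use (5.2). The result is

$$(\sigma r)^2\mathcal LU_0=\kappa\mathcal B-H,\qquad\kappa=\Gamma(\alpha)\,n\,(Y/\sigma)^{n\alpha-2},$$

where

$$\mathcal B=\int_0^\infty\Big(G(z_q)+\frac{\epsilon M^2}{\sigma_q}\Big)d\pi(q),\qquad d\pi(q)=\frac{q^{-\alpha}\,dq}{\Gamma(\alpha)\Gamma(1-\alpha)(1+q)}.$$

The measure $\pi$ is a probability measure. Every moment of $\log(1+q)$ under $\pi$ is bounded, uniformly for $\alpha$ near $\bar\alpha$.

We have $|z_q|\le1$ and $|z_q-z|\le2n^{-1}\log(1+q)$. On the unit ball, $|\nabla G(z)|\le C|z|^{\beta-2}$. With Young's inequality, these facts give

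$$\int|G(z_q)-G(z)|\,d\pi\le C\big(n^{-1}|z|^{\beta-2}+n^{1-\beta}\big)\le\tfrac{c_0}2|z|^{\beta-1}+C\epsilon^2.$$

Also $M^2/\sigma_q\ge1/(1+q)$ and $G\ge\partial_1V$. For large $n$, therefore,

$$\mathcal B\ge\partial_1V(z)-\tfrac{c_0}2|z|^{\beta-1}+c\epsilon. \tag{5.9}$$

It follows that, for a small constant $c_1>0$,

$$\mathcal B\ge c(|z|^{\beta-1}+\epsilon)\quad\text{if }z_1\ge-c_1n^{-1/2}. \tag{5.10}$$

To see this, note that either $z_1\ge-c_0|z|$, so that property 2 of Lemma 5.1 applies, or $|z|^{\beta-1}\le(c_1/c_0)^{\beta-1}\epsilon$, so that the last term of (5.9) dominates.

We now distinguish three cases.

- **$z_1\ge-1/n$.** By (5.7), $\kappa\ge cn$. Also $|z|^{\beta-2}\le n^{1/2}(|z|^{\beta-1}+\epsilon)$. So (5.8) and (5.10) give $\kappa\mathcal B-H\ge cn\epsilon$.
- **$-c_1n^{-1/2}\le z_1<-1/n$.** Here $\mathcal B\ge0$, so $\kappa\mathcal B-H\ge c_0n^{2-\beta}$.
- **$z_1<-c_1n^{-1/2}$.** By (5.7), $\kappa\le Cne^{-c\sqrt n}$. By (5.9), $\mathcal B\ge-C|z|^{\beta-1}$. So $\kappa\mathcal B-H\ge\frac{c_0}2|z|^{\beta-2}\ge\frac{c_0}2n^{2-\beta}$.

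This proves (5.6) for large $n$.

**Step 3: comparison.** To exclude the smaller stages, we work in

$$(t_j,0)\times D,\qquad D=\{|y|<2M^2,\ |x|>\rho_{j+1}\}.$$

On $D$ let

$$S(x)=(\rho_{j+1}/|x|)^{d-2}\,\chi\big(nx/(c_*r)\big).$$

We have $A=\mathrm{Id}$ on the support of $S$, and the first factor is harmonic. By (5.1), $r^2|\mathcal LS|\le Ce^{-cn^2}$. This is smaller than $M^{-4}n^{-\beta}$. Set

$$U_2=\mu_j+8/M+U_0+S.$$

Then $\mathcal LU_2$ is a bounded function on $(t_j,0)\times D$. By (5.6), it is nonnegative where $|z|<1/2$. Where $|z|\ge1/2$, we have $U_2\ge V\ge1\ge u$. Thus $\mathcal LU_2\ge0$ on $\{u>U_2\}$.

Next we check the boundary and the past.

- On $|x|=\rho_{j+1}$ we have $S=1$, so $U_2\ge u$.
- On $|y|=2M^2$, for $t>t_j$, we have $|z|\ge1$, so $U_2\ge u$.
- For $t<t_j$, only points with $|z|<1/2$ need attention. At these points $M^2<\sigma<4M^2$ and $|y|>M^2/2$. So (5.5) gives $U_2\ge u$.

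Corollary 2.2 now gives $u\le U_2$.

On the set in (5.4) we have $1\le\sigma\le2^{1/n}$ and $|z|\le C/n$. Therefore

$$V\le Cn^{-\beta}\le C/M,\qquad\epsilon M^2/\sigma\le1/M,\qquad S\le3/M_{j+1}.$$

This proves (5.4) and completes the proof of Theorem C. ∎

## 6. Proof of Proposition D

Fix $\phi\in(\pi/2,\pi)$ with $\alpha_1\phi<\pi/2$. On $\Sigma=\{|p|\ge1,\ |\arg p|\le\phi\}$ we have $\operatorname{Re}p^{\alpha(x)}\ge c|p|^{\alpha_0}$. The Dirichlet resolvent

$$R(p)=(p^{\alpha(x)}-\operatorname{div}A\nabla)^{-1}$$

therefore exists by the Lax–Milgram lemma.

Test the equation for $w=R(p)g$ with $(|w|-\ell)_+\bar w/|w|$, where $\ell=\|g\|_\infty/(c|p|^{\alpha_0})$. Taking real parts gives $\|w\|_\infty\le\ell$.

De Giorgi's elliptic estimate [7, Theorem 8.24] now gives, for $\Omega'\Subset\Omega$ and some $\gamma>0$,

$$\|w\|_{C^\gamma(\Omega')}\le C(\|w\|_\infty+\|g-p^\alpha w\|_\infty)\le C|p|\,\|g\|_\infty.$$

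By interpolation, there is $\gamma'>0$ with $\|R(p)\|_{L^\infty\to C^{\gamma'}(\Omega')}\le C|p|^{-\alpha_0/2}$. The resolvent identity shows that $R$ is holomorphic in this norm.

As in [8, 9], set $S(t)=\frac1{2\pi i}\int_{\partial\Sigma}e^{tp}R(p)\,dp$. Moving the circular part of the contour to radius $\max(1,1/t)$ gives, in the same operator norm,

$$\|S(t)\|+t\|S'(t)\|\le Ct^{\alpha_0/2-1}\qquad(0<t\le2T). \tag{6.1}$$

Extend $f$ by zero and solve (P) for all positive times. The bounds in the proof of Proposition 2.3 grow polynomially in time. So we may take Laplace transforms, and we get $\hat u(p)=R(p)\hat f(p)$ for $\operatorname{Re}p>1$. Cauchy's formula gives $\hat S=R$. Hence

$$u(t)=\int_0^tS(t-s)f(s)\,ds.$$

By (6.1), $u\in C^{\alpha_0/2}([0,T];C^{\gamma'}(\Omega'))$. ∎
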